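# The exact order of the quasi-steady state error for reaction networks with non-interacting species

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quasi-steady state (QSS) reduction is usually justified by singular perturbation theory, which describes limits in parameter space and does not say how accurate the reduction is for given rate constants. We answer this question for all mass-action networks in which the eliminated species are non-interacting. We define an explicit dimensionless number $\varepsilon$ and prove that, on the time scale of the reduced equation, the worst-case error over a natural class of initial states lies between two constant multiples of $\min\{1,\varepsilon\}$. The constants are independent of the rate constants and conserved amounts, and no separation of time scales is assumed. The lower bound applies to every prediction that ignores the initial state of the eliminated species, so QSS reduction is optimal up to a constant factor. We extend the upper bound to unbounded time intervals and express $\varepsilon$ in graphical terms. We also characterize the enzyme mechanisms for which a low enzyme concentration guarantees accuracy regardless of the rate constants. Several examples are worked out.

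## 1 Introduction

Models of reaction networks are routinely simplified by setting the rates of change of some species to zero and solving for their concentrations. This procedure, quasi-steady state (QSS) reduction, produces the standard rate laws of enzyme kinetics. Its user typically has a mechanism and approximate rate constants, and needs to know whether the reduced equation can be trusted.

Briggs and Haldane [2] argued in 1925 that it can when the enzyme is scarce. Heineken et al. [11] placed this argument in the framework of singular perturbation theory [19, 9], and Goeke et al. [10] studied the relation between the two reductions in general. Feliu, Lax, Walcher and Wiuf [8] treated *non-interacting* species, a class that includes intermediates and the forms of the enzymes in the classical mechanisms. They determined when a singular perturbation reduction exists and agrees with the QSS reduction. For intermediates, Cappelletti and Wiuf [3] proved convergence under multiscale assumptions. All these results concern limits along curves in parameter space.

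Much less is known for given parameter values. Segel [16] and Segel and Slemrod [17] derived validity criteria for particular mechanisms from time scale estimates, and Turányi et al. [20] gave a first-order formula for the error in the eliminated species. Eilertsen, Schnell and Walcher [7] proved error bounds for the Michaelis–Menten mechanism at low enzyme concentration; see also [18]. For larger networks the same authors [6] propose small parameters based on local time scales, and point out that rigorous quantitative error estimates are lacking.

In the present paper we determine the order of the error for every mass-action network with non-interacting species and for all parameter values. The equations have the form $\dot x=a(x)+A(x)z$, $\dot z=b(x)+B(x)z$, where $z$ is to be eliminated. Let $T$ be the time scale of the reduced equation, and let $\varepsilon$ be the norm of the matrix $A(x)(T^{-1}I-B(x))^{-1}$, with each concentration measured in its own natural unit. Our main result, Theorem 5, states that

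$$c\min\{1,\varepsilon\}\ \le\ \text{error of the QSS reduction on }[0,T]\ \le\ C\min\{1,\varepsilon\}.$$

The constants depend only on the size of the network and the shape of the concentration range. Thus $\varepsilon\ll1$ is necessary and sufficient for accuracy, however many time scales the network has. Moreover, no prediction from $x(0)$ and the conserved amounts does better by more than a constant factor.

The error here is a worst case over a class of initial values of $z$, and it includes the initial layer. The constants are not optimized, and our proof makes them very large for large networks. The theorem therefore identifies the correct small parameter, but not a numerical tolerance.

Resolvents are a standard tool in averaging [14]. The difficulty lies in obtaining estimates that do not degenerate with the rate constants. For this we combine the Matrix-Tree theorem, used for relative perturbation bounds in the spirit of [13], with an invariant polytope and an inequality for rational functions. Section 3 treats long time intervals and Section 4 gives graphical criteria. Examples follow in Section 5, and auxiliary facts are collected in the Appendix.

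## 2 Linear elimination and its error

### 2.1 Background: Reaction networks

Consider a mass-action network with species $X_1,\dots,X_n,Z_1,\dots,Z_P$ and concentrations $(x,z)$. We assume that the $Z_i$ are *non-interacting*, that is, each side of each reaction contains at most one molecule of these species.

As in [15, 8], the *non-interacting graph* $\mathcal G$ has nodes $1,\dots,P,*$. Each reaction gives an edge $e$ from $e^-$ to $e^+$. These nodes are the non-interacting species in the reactant and in the product, with $*$ standing for none. Loops and parallel edges are allowed. The edge carries the label $\ell_e(x)=\kappa_ex^{\beta_e}$, where $\kappa_e>0$ is the rate constant, and the vector $\xi_e\in\mathbb R^n$ of net production of the $X_j$. Let $d$ bound the degrees of the labels. With $z_*=1$ the equations are

$$\dot x=\sum_e\xi_e\ell_e(x)z_{e^-},\qquad \dot z_i=\sum_{e^+=i}\ell_e(x)z_{e^-}-\sum_{e^-=i}\ell_e(x)z_i,$$

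which we write as

$$\dot x=a(x)+A(x)z,\qquad \dot z=b(x)+B(x)z. \tag{1}$$

Let $\mathcal G^0,\mathcal G^1,\dots$ be the connected components of $\mathcal G$, with $*\in\mathcal G^0$. For $k\ge1$ the sum of the $z_i$ over $\mathcal G^k$ is conserved, and we fix its value $\alpha_k>0$. A *state* is a vector $z\ge0$ with these sums. Let $H\subseteq\mathbb R^P$ be the space on which these sums vanish. Inequalities between vectors are meant componentwise.

### 2.2 The general setting

We compare solutions in a box $\Omega=\prod_j[l_j,u_j]$ with $0\le l_j<u_j$.

**Blanket conditions.**

(i) $\mathcal G^0$ has a spanning tree rooted at $*$, and every other component has a rooted spanning tree.

(ii) $l_j>0$ whenever $x_j$ occurs in the label of an edge that is not a loop.

Condition (i) says that the QSS reduction is defined. Indeed, for $x\in\Omega$ the matrix $B(x)$ maps into $H$, and its eigenvalues on $H$ have negative real part [8]. Hence there is a unique state $z^*(x)$ with $b(x)+B(x)z^*(x)=0$. The reduced equation is

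$$\dot y=f(y):=a(y)+A(y)z^*(y). \tag{2}$$

We use the dimensionless norm $|v|=\max_j|v_j|/u_j$ on $\mathbb R^n$ and put $\nu=\max_\Omega|f|$. Thus $1/\nu$ is the time scale of (2).

**Throughout, $c$ and $C$ denote positive constants that depend only on $n$, $P$, $d$ and the ratios $l_j/u_j$.** We write $F\asymp G$ if $cG\le F\le CG$. A change of units for $x$ affects only the $\kappa_e$ and $\xi_e$, so in the proofs we may take $u_j=1$.

Let $\bar x$ be the centre of $\Omega$, and let $\Omega'$ be the concentric box with half the side lengths. By (ii) there is a constant $M\ge2$ such that each label of a non-loop edge varies on $\Omega$ by a factor at most $M$.

Next we specify the initial values of $z$. Let $\psi(t;x,z)$ be the solution of the second equation in (1) with $x$ frozen and initial value $z\ge0$. Its average with discount rate $\lambda>0$ is

$$R(x,\lambda;z):=\int_0^\infty\lambda e^{-\lambda t}\psi(t;x,z)\,dt=(\lambda I-B(x))^{-1}(\lambda z+b(x)).$$

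Fix a non-empty bounded set $\mathcal J$ of states and define

$$\rho_i=\sup\{\psi_i(t;\bar x,z)\mid t\ge0,\ z\in\mathcal J\},\qquad \|w\|=\max_i|w_i|/\rho_i.$$

Species with $\rho_i=0$ never appear and may be deleted, so we assume $\rho>0$. Note that $z^*(\bar x)\le\rho$, and that $\rho_i\le\alpha_k$ on $\mathcal G^k$ for $k\ge1$. The class of initial states is

$$\mathcal I=\{\text{states }z\le2\rho\}\supseteq\mathcal J .$$

Three choices are of particular interest.

- If $\mathcal J=\{z^*(\bar x)\}$, then $\rho=z^*(\bar x)$. The initial state is at most twice the QSS value.
- If $\mathcal J$ consists of the state in which all enzyme is free, then $\mathcal I$ contains the usual experimental initial condition.
- If $\mathcal G^0$ has only the node $*$, one may take all states. Then $\rho_i=\alpha_k$ on $\mathcal G^k$.

We now define the *burst matrix* and the small parameter:

$$\Phi(x,\lambda)=A(x)(\lambda I-B(x))^{-1},\qquad \varepsilon(\lambda)=\max\{|\Phi(x,\lambda)w|\mid x\in\Omega,\ w\in H,\ \|w\|\le1\}. \tag{3}$$

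On $H$ this also makes sense for $\lambda=0$. The vector $\Phi(x,\lambda)w$ is the extra production of the $X_j$, discounted at rate $\lambda$, that results from changing the initial state by $w$ while $x$ is frozen.

In each $\mathcal G^k$ with $k\ge1$, choose a node $o$ at which $z^*(\bar x)$ is largest, so that $z^*_o(\bar x)\ge\alpha_k/P$. Put $w^i=\rho_i(\mathbf e_i-\mathbf e_o)$ for $i\in\mathcal G^k$, and $w^i=\rho_i\mathbf e_i$ for $i\in\mathcal G^0$. Then $\|w^i\|\le P$, and $w=\sum_i(w_i/\rho_i)w^i$ for all $w\in H$. Hence

$$\varepsilon(\lambda)\asymp\max_i\max_{x\in\Omega}|\Phi(x,\lambda)w^i|. \tag{4}$$

For (4), any node $o$ with $\rho_o\ge\alpha_k/P$ would serve equally well.

Along a solution of (1) we have $\dot z=B(x)(z-z^*(x))$ and $\dot x-f(x)=A(x)(z-z^*(x))$. This gives the exact identity

$$\dot x-f(x)=\Phi(x,\lambda)\big(\lambda(z-z^*(x))-\dot z\big),\qquad\lambda\ge0, \tag{5}$$

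in which $\Phi$ is applied to a vector in $H$.

### 2.3 Estimates for the eliminated species

**Lemma 1.** *Let $x,x'\in\Omega$ and $\lambda>0$.*

*(a) If $0\le z\le L\rho$ with $L\ge1$, then*

$$\|R(x,\lambda;z)\|\le CL,\qquad\|R(x,\lambda;z)-R(x',\lambda;z)\|\le CL|x-x'|.$$

*The same bounds, with $L=1$, hold for $z^*$ in place of $R$. Moreover $\|\lambda(\lambda I-B(x))^{-1}w\|\le C\|w\|$ for all $w\in\mathbb R^P$.*

*(b) Let $g$ be $f$, or $\Phi(\cdot,\lambda)w$ with $w\in H$, where $\lambda=0$ is allowed. Then $g$ is rational of degree at most $(P+1)d$, and*

$$\max_\Omega|g|+\operatorname{Lip}_\Omega(g)\le C\max_{\Omega'}|g|.$$

*This remains true if a constant vector is added to $g$.*

*(c) If $\lambda'\ge\lambda$, then $\varepsilon(\lambda)\le C(\lambda'/\lambda)\,\varepsilon(\lambda')$. Also $\varepsilon(\lambda)\le C\varepsilon(0)$.*

*Proof.* (a) By the Matrix-Tree theorem (see the Appendix), $R_i=p_i/q$ with $q=\det(\lambda I-B)$. Here $p_i$ and $q$ are polynomials of degree at most $P$ in the non-loop labels, with non-negative coefficients. Consequently:

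$$\text{changing each label by a factor at most }M\text{ changes }R_i\text{ by a factor at most }M^{2P}. \tag{6}$$

For the same reason, $|x_j\,\partial R_i/\partial x_j|\le PdR_i$.

The closure of the union of the frozen orbits that define $\rho$ is forward invariant and bounded by $\rho$. For each $i$ it contains a point $z^{(i)}$ with $z^{(i)}_i=\rho_i$. Since $R$ is monotone and subadditive in $z$,

$$R(\bar x,\lambda;\rho)\le\sum_iR(\bar x,\lambda;z^{(i)})\le P\rho. \tag{7}$$

The bounds for $R$ follow. Those for $z^*$ follow from $z^*(x)=\lim_{\lambda\to0}R(x,\lambda;z^*(\bar x))$. Finally, $\lambda(\lambda I-B(x))^{-1}$ is a non-negative matrix whose product with $\rho$ is at most $R(x,\lambda;\rho)$.

(b) In each case $g=p/\tilde q$, where $p$ has degree at most $(P+1)d$. The denominator $\tilde q$ is $q$ itself or, in the limit $\lambda\to0$, the lowest non-zero coefficient of $q$ as a polynomial in $\lambda$. It has non-negative coefficients, so $\tilde q\asymp\tilde q(\bar x)$ and $|\partial\tilde q/\partial x_j|\le C\tilde q$ on $\Omega$. The claim now follows from the equivalence of norms on the space of polynomials of bounded degree.

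(c) For $\lambda_1\ge0$ and $\lambda_2>0$ the resolvent identity gives, on $H$,

$$\Phi(x,\lambda_2)=\Phi(x,\lambda_1)\big(I+(\lambda_1-\lambda_2)(\lambda_2I-B(x))^{-1}\big).$$

Apply the last bound in (a). ∎

The next two lemmas concern the equation for $z$ driven by an arbitrary curve $x(t)$. The first uses the occupation measure device of Markov decision theory, and a balance across cuts reminiscent of [12].

**Lemma 2.** *Let $x(t)$ be a continuous curve in $\Omega$, and let $\dot z=b(x)+B(x)z$ with $z(0)\in\mathcal I$. Then $z(t)\le C\rho$ for all $t\ge0$.*

*Proof.* Fix $t_1>0$ and keep $x$ constant after time $t_1$. Put $\lambda=1/t_1$ and $\pi=R(\bar x,\lambda;\rho)$. Then $0<\pi\le P\rho$ by (7).

We first bound an average. Let $\hat z=\int_0^\infty\lambda e^{-\lambda t}z\,dt$ and $\hat z_*=1$. For each non-loop edge choose $\hat\ell_e$, within a factor $M$ of $\ell_e(\bar x)$, such that

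$$\hat\ell_e\,\hat z_{e^-}=\int_0^\infty\lambda e^{-\lambda t}\ell_e(x(t))\,z_{e^-}(t)\,dt .$$

Integration by parts gives $\lambda(\hat z-z(0))=\hat b+\hat B\hat z$, where $\hat b,\hat B$ are formed from the labels $\hat\ell_e$. By (6), $\hat z\le2M^{2P}\pi$. Hence the mean of $\sum_iz_i/\pi_i$ over $[0,t_1]$ is at most $L:=6PM^{2P}$, and there is $t_0\in[0,t_1]$ with $z(t_0)\le L\pi$.

For $t\ge t_0$ put $v(t)=L^{-1}e^{-\lambda(t-t_0)}z(t)$. Then

$$v(t_0)\le\pi,\qquad \dot v\le b(x)+(B(x)-\lambda I)v.$$

For $S\subseteq\{1,\dots,P\}$ write $v(S)=\sum_{i\in S}v_i$, and similarly for other vectors. Let $h$ be the concave piecewise linear function on $[0,\infty)$ with the following properties:

- $h(0)=0$;
- its slope is divided by $M^2$ at each of the distinct numbers $\pi(S)$, $S\ne\emptyset$, and changes nowhere else;
- its final slope is $1$.

We claim that $v(S)<h(\pi(S))$ for all non-empty $S$ and all $t\ge t_0$. This holds at $t_0$. Suppose that equality first occurs for a set $S$, and let $\gamma\ge1$ be the right slope of $h$ at $\pi(S)$. Comparing $S$ with $S\setminus\{i\}$ and with $S\cup\{j\}$, we find that at this time

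$$v_i\ge M^2\gamma\pi_i\quad(i\in S),\qquad v_j\le\gamma\pi_j\quad(j\notin S).$$

The second inequality also holds for $j=*$, with $v_*=\pi_*=1$. Put

$$J_{\rm in}=\sum_{e^-\notin S,\ e^+\in S}\ell_e(\bar x)\pi_{e^-},\qquad J_{\rm out}=\lambda\pi(S)+\sum_{e^-\in S,\ e^+\notin S}\ell_e(\bar x)\pi_{e^-}.$$

Summing the equation that defines $\pi$ over $S$ gives $J_{\rm out}=J_{\rm in}+\lambda\rho(S)$. Therefore

$$\frac{d}{dt}v(S)\le M\gamma J_{\rm in}-M^{-1}M^2\gamma J_{\rm out}<0,$$

which is impossible at a first time of equality. This proves the claim.

The slope of $h$ changes fewer than $2^P$ times, so $v_i(t_1)\le h(\pi_i)\le C\pi_i$. Thus $z(t_1)\le C\rho$. ∎

**Lemma 3.** *In the situation of Lemma 2, let $x(t)$ be continuously differentiable. Then for $0\le t_0\le t_1$,*

$$\int_{t_0}^{t_1}\|\dot z\|\,dt\le C\Big(1+\int_{t_0}^{t_1}|\dot x|\,dt\Big).$$

*Proof.* Fix $i$ and consider the variation that would remain if $x$ were frozen:

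$$V(x,z)=\rho_i^{-1}\int_0^\infty|\partial_t\psi_i(t;x,z)|\,dt .$$

The Laplace transform of $\partial_t\psi_i$ is $R_i(x,\lambda;z)-z_i$. This is a rational function of $\lambda$ of degree at most $P$, and its poles lie in the sector (13) of the Appendix. We apply Lemma 11 of the Appendix to this function, and to the difference of two such functions, which has degree at most $2P$. With Lemma 1(a) we obtain, for $z,z'$ in the range given by Lemma 2,

$$0\le V(x,z)\le C,\qquad|V(x,z)-V(x',z')|\le C\big(|x-x'|+\|z-z'\|\big).$$

Now fix $t$ and let $\tau\downarrow0$. With $x=x(t)$ and $z=z(t)$ we have $z(t+\tau)=\psi(\tau;x,z)+o(\tau)$. By the definition of $V$,

$$V(x,\psi(\tau;x,z))=V(x,z)-\tau|\dot z_i(t)|/\rho_i+o(\tau).$$

Hence the locally Lipschitz function $V(x(t),z(t))$ satisfies, almost everywhere,

$$\frac{d}{dt}V(x(t),z(t))\le-|\dot z_i|/\rho_i+C|\dot x|.$$

Integrate and sum over $i$. ∎

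### 2.4 The error of the reduction

We first bound the amount by which a solution of (1) fails to satisfy (2).

**Proposition 4.** *There is a constant $c_0>0$ with the following property. Let $\lambda\ge0$ and $\varepsilon(\lambda)\le c_0$. Let $(x,z)$ solve (1) with $z(0)\in\mathcal I$ and $x([0,t_1])\subseteq\Omega$. Then for $0\le t_0\le t_1$,*

$$\int_{t_0}^{t_1}|\dot x-f(x)|\,dt\le C\varepsilon(\lambda)\Big(1+\lambda(t_1-t_0)+\int_{t_0}^{t_1}|f(x)|\,dt\Big).$$

*Proof.* By (5) and Lemmas 1(a), 2 and 3, the left hand side is at most

$$C\varepsilon(\lambda)\Big(\lambda(t_1-t_0)+1+\int_{t_0}^{t_1}|\dot x|\,dt\Big).$$

Insert $|\dot x|\le|f(x)|+|\dot x-f(x)|$. For small $c_0$ the last term is absorbed by the left hand side. ∎

We measure two quantities. In both definitions, $t$ ranges over the times in $[0,T]$ up to which the two curves have remained in $\Omega$.

- The *error* $\mathcal E(T)$ is the supremum of $|x(t)-y(t)|$, where $(x,z)$ solves (1), $y$ solves (2), $x(0)=y(0)\in\Omega$ and $z(0)\in\mathcal I$.
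- The *spread* $\mathcal D(T)$ is the supremum of $|x(t)-\tilde x(t)|$, where $(x,z)$ and $(\tilde x,\tilde z)$ solve (1), $x(0)=\tilde x(0)\in\Omega$ and $z(0),\tilde z(0)\in\mathcal I$.

**Theorem 5.** *Assume the blanket conditions. For all rate constants, all conserved amounts, every set $\mathcal J$ and every $T\in(0,\infty)$ with $\nu T\le1$,*

$$\mathcal E(T)\ \asymp\ \mathcal D(T)\ \asymp\ \min\{1,\varepsilon(1/T)\}.$$

*Proof.* Write $\varepsilon=\varepsilon(1/T)$.

*Upper bounds.* Both quantities are at most $1$, so we may assume $\varepsilon\le c_0$. Proposition 4 bounds the integral of $|\dot x-f(x)|$ over the relevant part of $[0,T]$ by $C\varepsilon$. By Lemma 1(b), $\operatorname{Lip}_\Omega(f)\le C\nu\le C/T$. Gronwall's inequality gives $\mathcal E(T),\mathcal D(T)\le C\varepsilon$.

*Lower bounds.* We may assume $\varepsilon>0$. Let $\delta\le\min\{1,c_0\}$ be a small positive constant, to be fixed at the end. Until then, $c$ and $C$ do not depend on $\delta$.

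There is $\lambda\ge1/(\delta T)$ such that $\eta:=\varepsilon(\lambda)$ satisfies

$$c\,\delta\min\{1,\varepsilon\}\le\eta\le\delta. \tag{8}$$

Indeed, if $\varepsilon(1/(\delta T))\le\delta$, take $\lambda=1/(\delta T)$ and use Lemma 1(c). Otherwise choose $\lambda$ with $\varepsilon(\lambda)=\delta$. This is possible because $\varepsilon(\cdot)$ is continuous and tends to $0$ at infinity.

By (4) and Lemma 1(b), there are $x^0\in\Omega'$ and $i$ such that $\Phi^0:=\Phi(x^0,\lambda)$ satisfies $|\Phi^0w^i|\ge c\eta$. Both $z^*(\bar x)$ and $z^*(\bar x)+w^i/P$ belong to $\mathcal I$. Let $(x,z)$ and $(\tilde x,\tilde z)$ be the solutions of (1) with these initial states and $x(0)=\tilde x(0)=x^0$. Let $y$ solve (2) with $y(0)=x^0$.

Put $t_1=1/(\lambda\sqrt\delta)$, so that $t_1\le\sqrt\delta\,T$. For $t\le t_1$, as long as $x$ remains in $\Omega$, Proposition 4 gives

$$\int_0^t|\dot x|\le\nu t_1+C\eta(1+\lambda t_1+\nu t_1)\le C\sqrt\delta. \tag{9}$$

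The same bound holds for $\tilde x$ and $y$. For small $\delta$, none of the three curves can therefore leave $\Omega$ before time $t_1$.

Put $v=z-z^*(x^0)$. Identity (5) reads $\dot x-f(x)=\Phi^0(\lambda v-\dot v)+r$, where

$$r=\lambda\Phi^0\big(z^*(x^0)-z^*(x)\big)+\big(\Phi(x,\lambda)-\Phi^0\big)\big(\lambda(z-z^*(x))-\dot z\big).$$

Lemmas 1 and 2 and (9) give $|r|\le C\eta\sqrt\delta\,(\lambda+\|\dot z\|)$. Lemma 3 and (9) give $\int_0^{t_1}\|\dot z\|\le C$. Furthermore

$$\int_0^{t_1}e^{-\lambda t}(\lambda v-\dot v)\,dt=v(0)-e^{-1/\sqrt\delta}\,v(t_1).$$

Together these yield

$$\Big|\int_0^{t_1}e^{-\lambda t}\big(\dot x-f(x)\big)\,dt-\Phi^0\big(z(0)-z^*(x^0)\big)\Big|\le C\eta\sqrt\delta. \tag{10}$$

The same estimate holds for $(\tilde x,\tilde z)$.

Let $m=\max_{[0,t_1]}|x-\tilde x|$. Integration by parts and $\operatorname{Lip}_\Omega(f)\le C\lambda$ show that the integrals in (10) for the two solutions differ by at most $Cm$. Hence

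$$Cm\ge|\Phi^0w^i|/P-C\eta\sqrt\delta\ge(c-C\sqrt\delta)\,\eta.$$

Now fix $\delta$ small enough. By (8), $m\ge c\min\{1,\varepsilon\}$. Finally $\mathcal D(T)\ge m$, and $\mathcal E(T)\ge m/2$ because one of $x,\tilde x$ is at distance at least $m/2$ from $y$ at some time. ∎

**Corollary 6.** *Let $\nu T\le1$. Any prediction of $x(t)$ on $[0,T]$ that uses only $x(0)$, the rate constants and the conserved amounts has worst-case error at least $c\,\mathcal E(T)$ over the initial states in $\mathcal I$.*

*Proof.* Its worst-case error is at least $\mathcal D(T)/2$. ∎

**Remark 1.** Up to sign, $\Phi(x,0)$ corresponds to the matrix $A_0B_0^{-1}$ in the reduction formulas of [8]. If the conserved amounts and the labels of the edges leaving $*$ tend to zero, with the other labels fixed, then $z^*\to0$ while $\Phi(x,0)$ stays bounded on $H$. With $\rho=z^*(\bar x)$, Lemma 1(c) and Theorem 5 recover the validity of the reduction in this singular limit.

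In general, separation of time scales is neither sufficient nor necessary. It is not sufficient for slow catalysis with comparable amounts of enzyme and substrate (Section 5.1). It is not necessary for the network $X+Z_1\to Z_1$, $X+Z_2\to Z_2$, $Z_1\rightleftharpoons Z_2$ with the first two rate constants equal. There $\varepsilon=0$, however slowly $Z_1$ and $Z_2$ interconvert.

## 3 Application to long time intervals

Beyond the time $1/\nu$, the growth of the error depends on the stability of (2). The defect per unit time, however, does not grow.

**Corollary 7.** *Assume $\nu>0$ and $\varepsilon(\nu)\le c_0$.*

*(a) Let $z(0)\in\mathcal I$ and $t_0\ge0$. On $[t_0,t_0+1/\nu]$, the curve $x$ stays within $C\varepsilon(\nu)$ of the solution of (2) through $x(t_0)$, as long as both have remained in $\Omega$.*

*(b) Suppose that, for some norm within a factor $L$ of $|\cdot|$, the logarithmic norm of $Df$ is at most $-\gamma\nu$ on $\Omega$, where $0<\gamma\le1$. Then*

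$$c\,\varepsilon(\nu)\le\mathcal E(\infty)\le CL^2\gamma^{-1}\varepsilon(\nu).$$

*Proof.* By Proposition 4, the integral of $|\dot x-f(x)|$ over any interval of length $1/\nu$ is at most $C\varepsilon(\nu)$. Gronwall's inequality gives (a). For (b) we have

$$|x(t)-y(t)|\le L^2\int_0^te^{-\gamma\nu(t-\tau)}|\dot x-f(x)|\,d\tau,$$

and we sum a geometric series. The lower bound is Theorem 5. ∎

When a substrate is consumed completely, the solution leaves every box that satisfies (ii). For one substrate we can nevertheless cover the entire time course. Species that occur in no reactant do not affect the others and are omitted from $x$. In the next theorem and its proof, $|\cdot|$ is the ordinary absolute value, and the constants depend only on $P$ and $d$.

**Theorem 8.** *Let $n=1$ and $x^0>0$, assume blanket condition (i), and let $f$ be non-positive and non-increasing on $(0,2x^0]$. Let $\mathcal J$ be a compact set of states that is forward invariant for $\dot z=b(x(t))+B(x(t))z$, for every continuous curve $x(t)$ in $(0,2x^0]$. Put $\rho_i=\max_{\mathcal J}z_i$ and*

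$$\eta=\sup\{|\Phi(x,0)w|\mid 0<x\le2x^0,\ w\in H,\ \|w\|\le1\}.$$

*If $\eta\le cx^0$, then all solutions with $x(0)=y(0)=x^0$ and $z(0)\in\mathcal J$ satisfy*

$$\sup_{t\ge0}|x(t)-y(t)|\le C\eta.$$

*If $\mathcal G^0$ has only the node $*$, the set of all states is a possible choice of $\mathcal J$.*

*Proof.* By (5) we may assume $\eta>0$. The vector $\rho$ agrees with that of Section 2.2 for every box in $(0,2x^0]$. Both $x$ and $y$ stay positive, since every reaction that consumes the substrate has a rate divisible by its concentration.

Let $L$ be a large constant and $L\eta\le m\le x^0$. Suppose $x(t')=m$, and follow the solution while it remains in $[m/2,2m]$. Let $\Delta$ be the integral of $|\dot x-f(x)|$ from $t'$ onwards. Since $f\le0$, we have $\int|f(x)|\le m/2+\Delta$. Proposition 4 for this box, with $\lambda=0$, gives

$$\Delta\le C\eta\,(1+\Delta/m).$$

For large $L$ this implies $\Delta\le m/4$. Hence $x$ cannot reach $2m$ before $m/2$, and $\int|\dot x|\le m$ until it reaches $m/2$.

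Put $m_j=2^{-j}x^0$ and let $J$ be the largest index with $m_J\ge L\eta$. Let $t_j\le\infty$ be the first time at which $x=m_j$. Between $t_j$ and $t_{j+1}$, for $j<J$, the curve $x$ lies in $I_j=[m_j/2,2m_j]$ and has length at most $m_j$.

Let $r(t)=\int_0^t(\dot x-f(x))$ and $g_i(x)=\Phi(x,0)w^i$, so that $|g_i|\le P\eta$. By (5), $\dot r=-\sum_ig_i(x)\dot z_i/\rho_i$. Integrating by parts and using $0\le z\le\rho$, we obtain for $t\le t_J$

$$|r(t)|\le C\eta+\sum_i\sum_{j<J}m_j\max_{I_j}|g_i'|.$$

Lemma 1(b), applied to $g_i-g_i(m_j)$, gives $m_j\max_{I_j}|g_i'|\le C\int_{I_j}|g_i'|$. The intervals $I_j$ have bounded overlap. A rational function of bounded degree has a bounded number of monotone pieces, so $\int_0^{2x^0}|g_i'|\le C\eta$. Therefore $|r|\le C\eta$ up to time $t_J$.

Since $f$ is non-increasing, $v=x-y-r$ satisfies $\dot v=-k(t)(v+r)$ with $k\ge0$ and $v(0)=0$. Thus $|v|\le\sup|r|$, and $|x-y|\le C\eta$ up to time $t_J$.

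After $t_J$, the second paragraph shows that $0<x<2m_J<4L\eta$. Also $0<y\le y(t_J)\le C\eta$. This completes the proof. ∎

## 4 The non-interacting graph

The burst matrix can be read off from $\mathcal G$. For each $i\in\{1,\dots,P\}$ add an edge $i\to*$ with label $\lambda>0$ and net production $0$. A *selection* $F$ is a set of edges that contains exactly one edge leaving each of $1,\dots,P$, and none leaving $*$. For a set of edges, $\ell(\cdot)$ denotes the product of the labels and $\xi(\cdot)$ the sum of the vectors $\xi_e$. Loops count as cycles.

- Let $\mathcal T$ be the set of selections without cycles. These are the spanning trees rooted at $*$. For $F\in\mathcal T$, let $F_i$ be the path from $i$ to $*$.
- Let $\mathcal U_i$ be the set of selections with exactly one cycle $\sigma_F$, in which the path from $i$ leads into that cycle.

The following formula is an analogue of the expansion of $f$ over cycles in [15].

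**Proposition 9.** *With $q=\sum_{F\in\mathcal T}\ell(F)$,*

$$\Phi(x,\lambda)\mathbf e_i=\frac1q\sum_{F\in\mathcal T}\ell(F)\,\xi(F_i)+\frac1q\sum_{F\in\mathcal U_i}\ell(F)\,\xi(\sigma_F). \tag{11}$$

*Proof.* By the Matrix-Tree theorem, $q\,\Phi\mathbf e_i$ is the sum of $\ell(F')\ell_e\xi_e$ over all pairs $(F',e)$ with $e^-\neq *$, where $F'$ is a spanning forest with roots $*$ and $e^-$ in which $i$ leads to $e^-$. Then $F=F'\cup\{e\}$ is a selection. Either $F\in\mathcal T$ and $e\in F_i$, or $F\in\mathcal U_i$ and $e\in\sigma_F$. Every pair $(F,e)$ of these two kinds arises exactly once. ∎

The two sums represent two sources of error. The first counts molecules that are bound or released along a path, and it is bounded by the stoichiometry. The second counts catalytic turnovers that occur before the initial state is forgotten, and it can be arbitrarily large.

**Remark 2.** No differential equation has to be solved to find the order of $\varepsilon$. Lemma 11 gives $\rho_i\asymp\sup_{z\in\mathcal J,\,\lambda>0}R_i(\bar x,\lambda;z)$. By the proof of Lemma 1(b), the maxima over $\Omega$ in $\nu$ and in (4) are comparable to the largest coefficient of the numerator, in units with $u_j=1$, divided by the denominator at $\bar x$.

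We can now decide when the argument of Briggs and Haldane is correct regardless of the rate constants. Call a directed cycle $\sigma$ of $\mathcal G$ *productive* if $\xi(\sigma)\ne0$.

**Theorem 10.** *Suppose that $\mathcal G^0$ has only the node $*$, and let $\mathcal J$ be the set of all states. Put $\theta=\max_k\alpha_k\cdot\max_e|\xi_e|$, the amount of enzyme relative to the concentration scales $u_j$.*

*(a) If every productive cycle passes through all nodes of its component, then $\varepsilon(\lambda)\le C\theta$ for all $\lambda\ge0$ and all rate constants. In particular $\mathcal E(T)\le C\theta$ whenever $\nu T\le1$.*

*(b) Otherwise there is $c'>0$, depending only on the network and $\Omega$, with the following property. For all sufficiently small conserved amounts there are rate constants and a time $T$ with $\nu T\le1$ and $\mathcal E(T)\ge c'$.*

*Proof.* (a) Let $i$ and $j$ lie in the same component. A productive cycle contains both of them or cannot be reached from either. Hence the second sum in (11) is the same for $i$ and $j$. The first term is an average of vectors of norm at most $P\max_e|\xi_e|$. Now use (4) and Theorem 5. The case $\lambda=0$ follows by continuity.

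(b) Let $\sigma$ be a productive cycle of length $m$ in $\mathcal G^k$, let $i$ lie on $\sigma$, and let $j\in\mathcal G^k$ lie off $\sigma$. Choose the rate constants on $\sigma$ so that the labels equal $1$ at $\bar x$, and give all other reactions the rate constant $\delta$.

For small $\delta$ we have $\nu\le\lambda:=C'\alpha_k$, where $C'$ depends only on the network and $\Omega$. As $\delta\to0$, the vector $\Phi(\bar x,\lambda)\mathbf e_j$ tends to $0$. The second term of (11) for $i$ tends to

$$\frac{\xi(\sigma)}{(1+\lambda)^m-1},$$

while the first term has norm at most $P\max_e|\xi_e|$. Test (3) with $w=\alpha_k(\mathbf e_i-\mathbf e_j)$. For $\lambda\le1$ this gives

$$\liminf_{\delta\to0}\varepsilon(\lambda)\ge\frac{|\xi(\sigma)|}{2^mC'}-P\theta.$$

Apply Theorem 5 with $T=1/\lambda$. ∎

## 5 Examples and applications

### 5.1 The Michaelis–Menten mechanism

Consider

$$E+S\ \underset{\kappa_{-1}}{\overset{\kappa_1}{\rightleftharpoons}}\ ES\ \xrightarrow{\kappa_2}\ E+Q,$$

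with non-interacting species $E,ES$ of total amount $e_0$. Put $K_S=\kappa_{-1}/\kappa_1$, $K=\kappa_2/\kappa_1$ and $K_M=K_S+K$. Take $x_S\in[s_0/2,2s_0]$ and $x_Q\in[0,2s_0]$, and let $\mathcal J$ consist of the state with all enzyme free. Then

$$\rho_{ES}\asymp\frac{e_0s_0}{K_M+s_0},\qquad\nu\asymp\frac{\kappa_2e_0}{K_M+s_0},\qquad\Phi(x,\lambda)(\mathbf e_{ES}-\mathbf e_E)=\frac{1}{\lambda/\kappa_1+K_M+x_S}\begin{pmatrix}K_S+x_S\\K\end{pmatrix}.$$

For substrate and product together, Theorem 5 yields

$$\mathcal E(1/\nu)\asymp\min\Big\{1,\frac{e_0}{K_M+s_0}\Big\}.$$

So the Segel–Slemrod condition [17] is both necessary and sufficient. For the substrate alone we omit $x_Q$ and obtain

$$\mathcal E(1/\nu)\asymp\min\Big\{1,\ \frac{e_0(K_S+s_0)}{(K_M+s_0)^2+Ke_0}\Big\}. \tag{12}$$

Both formulas hold for all positive parameter values. In particular, (12) is small for every $e_0$ in the Van Slyke–Cullen regime $K_S+s_0\ll K$.

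Here $\dim H=1$, and the free enzyme state differs from $z^*(x^0)$ by a vector of norm $\asymp1$. Estimate (10) therefore shows that the standard initial condition by itself attains these orders.

Theorem 8 applies with $x^0=s_0$ and $\mathcal J=\{\text{states with }z_{ES}\le z^*_{ES}(2s_0)\}$. It bounds the substrate error, relative to $s_0$, by $Ce_0(K_S+s_0)/(K_M+s_0)^2$ for all times, once this quantity is small. For earlier all-time bounds in this special case see [7].

### 5.2 Competitive inhibition

Add the reactions $E+I\rightleftharpoons EI$ with rate constants $\kappa_3,\kappa_{-3}$, and put $K_I=\kappa_{-3}/\kappa_3$. Eliminate $E,ES,EI$, and take $x_I\in[i_0/2,2i_0]$. This system was studied by time scale estimates in [16]. For brevity assume $e_0,s_0\le K_M$ and $i_0\le K_I$. Then

$$\rho_E=e_0,\qquad\rho_{ES}\asymp\frac{e_0s_0}{K_M},\qquad\rho_{EI}\asymp\frac{e_0i_0}{K_I},\qquad\nu\asymp\frac{\kappa_2e_0}{K_M}.$$

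Write

$$p_1=\kappa_1x_S,\quad p_2=\kappa_3x_I,\quad d_1=\lambda+\kappa_{-1}+\kappa_2,\quad d_2=\lambda+\kappa_{-3},\quad N=1+\frac{p_1}{d_1}+\frac{p_2}{d_2}\asymp1.$$

With rows ordered as $S,Q,I$, one finds

$$\Phi(\mathbf e_{ES}-\mathbf e_E)=\frac1{d_1}\begin{pmatrix}\kappa_{-1}+\frac{p_1(\lambda+\kappa_2)}{d_1N}\\[2pt]\kappa_2-\frac{p_1\kappa_2}{d_1N}\\[2pt]\frac{p_2\lambda}{d_2N}\end{pmatrix},\qquad\Phi(\mathbf e_{EI}-\mathbf e_E)=\frac1{d_2}\begin{pmatrix}\frac{p_1(\lambda+\kappa_2)}{d_1N}\\[2pt]-\frac{p_1\kappa_2}{d_1N}\\[2pt]\kappa_{-3}+\frac{p_2\lambda}{d_2N}\end{pmatrix}.$$

By (4),

$$\varepsilon(\nu)\asymp\frac{e_0}{K_M}+\frac{e_0}{K_I}\cdot\frac{\kappa_{-3}}{\nu+\kappa_{-3}}+\frac{i_0}{K_I}\cdot\frac{\nu}{\nu+\kappa_{-3}}.$$

The three terms correspond to high enzyme concentration, tight binding and slow binding of the inhibitor. In this parameter range, Theorem 5 shows that each of them produces an error of its own order, and that there is no other way for the reduction to fail.

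### 5.3 Two-substrate and post-translational modification systems

We return to examples of [8], eliminating all forms of the enzymes.

For the ordered two-substrate mechanism, the enzyme forms make up a pentagon with edges in both directions. The only productive cycles are the two orientations of the pentagon. By Theorem 10(a) the error is at most $C\theta$, uniformly in all ten rate constants.

For the chain

$$E+S\rightleftharpoons C_1\rightleftharpoons\cdots\rightleftharpoons C_m\to E+Q,$$

the only productive cycle again visits every node, and $f$ has Michaelis–Menten form. For $e_0\le cs_0$, Theorems 8 and 10(a) bound the substrate error by $Ce_0$ for all times, all rate constants and all initial states of the enzyme. If a dead-end intermediate is attached to the chain, the reduced equation keeps its form. By Theorem 10(b), however, a small amount of enzyme then no longer guarantees accuracy.

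The same failure occurs in distributive phosphorylation with two or more sites, because the productive cycle $E\to ES_0\to E$ of the kinase misses the node $ES_1$. For such networks, (3) and (11) provide the condition that must replace the low enzyme hypothesis.

## Appendix: Compartmental matrices and rational functions

We use two classical results.

1. **Matrix-Tree theorem** (all minors version [4]). Extend $\mathcal G$ by the edges $i\to*$ with label $\lambda$, as in Section 4, and direct trees towards their roots. Then $\det(\lambda I-B)$ is the sum of the labels of the spanning trees rooted at $*$. The $(j,i)$ entry of the adjugate of $\lambda I-B$ is the sum of the labels of the spanning forests with the two roots $*$ and $j$ in which $i$ leads to $j$.

2. **Theorem of Dmitriev and Dynkin** [5]. Every eigenvalue $\zeta\ne1$ of a stochastic matrix of order $N\ge2$ satisfies $|\arg(1-\zeta)|\le\pi/2-\pi/N$.

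Adjoining $*$ as an absorbing state turns $B(x)$ into a Markov generator of order $P+1$. Hence every eigenvalue $\mu$ of $B(x)$ satisfies

$$\operatorname{Re}\mu\le-|\mu|\sin\frac{\pi}{P+1}. \tag{13}$$

The last lemma is related to the comparison of peak and RMS gains of linear systems by Boyd and Doyle [1]. We give a direct proof.

**Lemma 11.** *Let $G$ be a rational function of degree at most $N$ that is bounded on $(0,\infty)$. Suppose that its poles satisfy $\operatorname{Re}\mu\le-\omega|\mu|$ for some $\omega>0$. Then $G$ is the Laplace transform of a measure on $[0,\infty)$ with total variation at most $C(N,\omega)\sup_{\lambda>0}|G(\lambda)|$.*

*Proof.* Let $m$ be the supremum. Boundedness excludes poles at $0$ and $\infty$. Assuming that the degree is exactly $N\ge1$, we may write

$$G(\lambda)=\frac{\sum_{j=0}^Np_j\lambda^j}{\prod_{l=1}^N(\lambda-\mu_l)},\qquad0<|\mu_1|\le\dots\le|\mu_N|.$$

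Fix $j$, and put $r=|\mu_j|$, or $r=|\mu_1|$ if $j=0$. On $[0,r]$ the denominator has modulus at most $2^Nr^j\prod_{l>j}|\mu_l|$. By the equivalence of norms on polynomials, $|p_j|r^j$ is at most $C(N)$ times the maximum modulus of the numerator on $[0,r]$. Thus $|p_j|\le C(N)\,m\prod_{l>j}|\mu_l|$, and

$$G(\lambda)=\sum_{j=0}^Nc_j\prod_{l\le j}\Big(1+\frac{\mu_l}{\lambda-\mu_l}\Big)\prod_{l>j}\frac{\mu_l}{\lambda-\mu_l},\qquad|c_j|\le C(N)\,m.$$

The function $\mu/(\lambda-\mu)$ is the Laplace transform of $\mu e^{\mu t}dt$, which has total variation at most $1/\omega$. Products of transforms correspond to convolutions, and total variation is submultiplicative under convolution. ∎
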